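\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{coro}[theorem]{Corollary}

\title[Asymptotic length of networks with small stretch]{Exact asymptotic length of optimal networks with small stretch on Poisson points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Psi(\eps)$ be the least mean length per unit volume of a network that joins any two points of a Poisson process in $\R^d$ by a route at most $1+\eps$ times as long as their distance. For every $d\ge2$ and every norm, we prove that $\eps^{(d^2-1)/(2d)}\Psi(\eps)$ converges as $\eps\to0$. The limit is an $L_p$ affine surface area of the unit ball, multiplied by a positive constant that does not depend on the norm. This holds whether or not junctions are allowed. In the Euclidean plane, it gives an exact equivalent for the stretch--length function of Aldous and Lando. It also shows that Euclidean norms are the most expensive ones when the volume of the unit ball is fixed.
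\end{abstract}

\maketitle

Networks with small stretch, or spanners, have been studied in computational geometry since the work of Chew~\cite{Chew} in 1986; see~\cite{NS}. Cities are linked by straight roads, and the network has stretch $1+\eps$ if the route between any two cities is at most $1+\eps$ times as long as their distance. One wants to know how much road this requires.

For random cities and mere connectivity, the answer is a law of large numbers of the kind discovered by Beardwood, Halton and Hammersley~\cite{BHH}. Aldous and Lando~\cite{AL} added the constraint on the stretch. For a Poisson process in the Euclidean plane, with junctions allowed, they defined the optimal length per unit area $\Psi^{\rm ave}(1+\eps)$ and proved that, for small $\eps$,
$$c\,\eps^{-3/8}\le\Psi^{\rm ave}(1+\eps)\le C\eps^{-3/4}.$$
Without junctions, their upper bound is $C\eps^{-3/2}$. They asked how these functions scale as $\eps\to0$, and whether the answer depends on the details of the model. Theirs are the best published bounds for Poisson points that we know of. For worst-case configurations, orders of magnitude have been studied by Le and Solomon~\cite{LS}, Bhore and T\'oth~\cite{BT} and T\'oth~\cite{Toth}.

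We look here for an exact equivalent, and we allow any dimension $d\ge2$ and any norm. Theorem~\ref{main} states that the optimal length per unit volume is
$$(\gamma\,\Omega+o(1))\,\eps^{-(d^2-1)/(2d)}.$$
The number $\Omega$ is an explicit integral of the curvature of the norm; no smoothness is assumed. The constant $\gamma\in(0,\infty)$ depends only on $d$ and on whether junctions are allowed. It comes from a limit model, in which the cost is subadditive both in space and in the set of directions to be served. The form of the result, and the parabolic rescaling behind it, have counterparts for random polytopes: see Sch\"utt~\cite{Schutt} and Calka, Schreiber and Yukich~\cite{CSY}. We do not compute $\gamma$, and we do not treat the worst-case function of~\cite{AL}.

Section~1 fixes the notation. Section~2 bounds the cost of distant pairs and of exceptional directions. In Section~3 we construct $\gamma$ and compare the limit model with the original one, and in Section~4 we show that $\gamma>0$. The main theorem is proved in Section~5. Section~6 identifies the most expensive norms, and Section~7 works out some examples.

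\section{Notation, definitions and first lemmas}

Fix $d\ge2$ and set
$$q=d-1,\qquad \beta=\frac{d+1}{2d},\qquad \alpha=q\beta=\frac{d^2-1}{2d}.$$
Lengths are measured with a norm $\|\cdot\|$ on $\R^d$, with unit ball $\ball$ and dual norm $\|\cdot\|_*$. We write $|\cdot|$ for the Euclidean norm of a vector and for the Lebesgue measure of a set, and $D^\circ$ for the polar of a convex set $D$. Positive constants $c,C$ depend only on $d$ and the norm, unless a subscript says otherwise. We always take $0<\eps\le1$. The classical results of convex geometry used below can be found in~\cite{Schneider}.

\subsection*{Cities and networks}
The \emph{cities} are the points of a Poisson process $\Pi$ of intensity one in $\R^d$. A \emph{network} is a finite set of nondegenerate segments, and its length is the sum of their lengths. A \emph{route} from $x$ to $y$ is a polygonal line $x=x_0,\dots,x_k=y$ whose \emph{steps} $[x_{i-1},x_i]$ all belong to the network.

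We treat two models together. In the \emph{Steiner model} the segments are arbitrary; any junction can then be created by subdividing segments. In the \emph{graph model} the endpoints of the segments must be cities.

Keep only the cities of $\Lambda_\ell=[0,\ell)^d$, and let $L_\ell(\eps)$ be the infimum of the lengths of the networks in which any two of them, $x$ and $y$, are joined by a route of length at most $(1+\eps)\|y-x\|$. We set
$$\Psi^-(\eps)=\liminf_{\ell\to\infty}\frac{\E L_\ell(\eps)}{\ell^d},\qquad
\Psi^+(\eps)=\limsup_{\ell\to\infty}\frac{\E L_\ell(\eps)}{\ell^d}.$$
For the Steiner model in the Euclidean plane, both are equal to $\Psi^{\rm ave}(1+\eps)$, by~\cite[Section~2]{AL}. All our infima over networks are measurable: there are countably many combinatorial types, and for each of them the cost is continuous and the constraints define a $\sigma$-compact set.

\subsection*{Durations and slopes}
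We write the points of $\R^d$ as $(t,z)\in\R\times\R^q$. If $y-x=h(1,s)$ with $h>0$, we call $h$ the \emph{duration} and $s$ the \emph{slope} of $(x,y)$, and also of the segment $[x,y]$. Almost surely the cities have distinct first coordinates, and a \emph{pair} of cities is always ordered so as to have positive duration. The Mecke formula~\cite{LP} then reads, for $g\ge0$,
\begin{equation}\label{mecke}
\E\sum_{\text{pairs }(x,y)}g(x,y,\Pi)=\int_{\R^d}\int_{\R^q}\int_0^\infty \E\, g(x,y,\Pi\cup\{x,y\})\,h^q\,dh\,ds\,dx,
\end{equation}
where $y=x+h(1,s)$ on the right.

\subsection*{The curvature of the norm}
The function $\varphi(s)=\|(1,s)\|$ is convex on $\R^q$. By Alexandrov's theorem, for almost every $s$ there is a positive semidefinite matrix $H(s)$ such that
\begin{equation}\label{taylor}
\varphi(s+u)=\varphi(s)+\nabla\varphi(s)\cdot u+\tfrac12\,u\cdot H(s)u+o(|u|^2).
\end{equation}
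We define
$$\omega(s)=\varphi(s)\left(\frac{\det H(s)}{\varphi(s)^q}\right)^{\beta},\qquad \Omega=\int_{\R^q}\omega(s)\,ds.$$

For $v$ in the Euclidean unit sphere, let $\kappa(v)$ be the determinant of the Hessian of the norm at $v$, restricted to $v^\perp$. If $(1,s)=rv$ with $r>0$, homogeneity gives $\det H(s)=r^{-d-1}\kappa(v)$, and $ds=r^d\,dv$. Hence
\begin{equation}\label{sphere}
\Omega=\frac12\int_{S^{d-1}}\|v\|^{1-\alpha}\kappa(v)^\beta\,dv.
\end{equation}
The norm is the support function of $\ball^\circ$, so $\kappa(v)\,dv$ is the absolutely continuous part of the surface area measure of $\ball^\circ$. Therefore
\begin{equation}\label{polarvol}
\int_{S^{d-1}}\|v\|\,\kappa(v)\,dv\le d\,|\ball^\circ|.
\end{equation}
As $\beta<1$, this shows that $\Omega<\infty$.

\begin{defi}
A compact set $G\subset\R^q$ is \emph{regular} if \eqref{taylor} holds uniformly for $s\in G$, and if the restriction of $H$ to $G$ is continuous and positive definite.
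\end{defi}

\begin{lemma}\label{regular}
There are regular sets $G$ for which $\int_{G^c}\omega$ is arbitrarily small. Moreover, let $G$ be regular, cut $\R^q$ into a grid of half-open cubes, and choose $s_Q\in Q\cap G$ in each cube $Q$ that meets $G$. Then $\sum_Q\omega(s_Q)|Q|$ tends to $\int_G\omega$ as the mesh tends to $0$.
\end{lemma}

\begin{proof}
For the first claim, apply the theorems of Egorov and Lusin to the finite measure $\omega(s)\,ds$, which is carried by $\{\det H>0\}$. For the second, note that $\omega$ is uniformly continuous on $G$, and that the measure of the $r$-neighbourhood of $G$ tends to $|G|$ as $r\to0$.
\end{proof}

\subsection*{Subadditive set functions}
A \emph{tile} of $\R^k$ is the image of $[0,1)^k$ under an invertible affine map. We denote by $A^{+r}$ the closed Euclidean $r$-neighbourhood of $A$. We need the following form of Fekete's lemma.

\begin{lemma}\label{fekete}
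Let $\Phi$ be a finite, nonnegative, nondecreasing, subadditive and translation invariant function on the bounded Borel subsets of $\R^k$. For any such set $A$ and any tile $P$,
\begin{equation}\label{cover}
\Phi(A)\le\frac{\Phi(P)}{|P|}\,|A^{+\operatorname{diam}P}|.
\end{equation}
Consequently, for every tile $A$, the ratio $\Phi(\ell A)/|\ell A|$ tends to $\inf_P\Phi(P)/|P|$ as $\ell\to\infty$, the infimum being taken over all tiles.
\end{lemma}

\begin{proof}
Partition $\R^k$ into translates of $P$. Those that meet $A$ cover $A$ and lie in $A^{+\operatorname{diam}P}$, which gives \eqref{cover}. This bounds the upper limit. The bound on the lower limit holds because $\ell A$ is itself a tile.
\end{proof}

\section{Estimates on direct roads and relays}

For $w\ne0$, define
$$E_\eps(w)=\{y\in\R^d:\ \|w/2+y\|+\|w/2-y\|\le(1+\eps)\|w\|\}.$$
This is a symmetric convex body which contains $w/2$, and
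\begin{equation}\label{balls}
\tfrac12\eps\|w\|\,\ball\subset E_\eps(w)\subset\|w\|\,\ball.
\end{equation}
The \emph{size} of a pair $(x,y)$ is $\sigma=|E_\eps(y-x)|$. If the pair has duration $h$ and slope $s$, then $\sigma=h^dm_\eps(s)$, where $m_\eps(s)=|E_\eps((1,s))|$. The bodies $E_\eps(w)$ behave like the Macbeath regions of convex geometry, and our first lemma is the analogue of their overlap property.

\begin{lemma}\label{overlap}
If $0<\theta\le1/12$ and $y\in\theta E_\eps(w)$, then $E_\eps(w/2+y)\subset\frac34E_\eps(w)$.
\end{lemma}

\begin{proof}
The function $n(w,u)=\|w/2+u\|+\|w/2-u\|$ is jointly convex. Write $y=\theta y_0$ and $\lambda=1/(1+\theta)$, and let $u\in E_\eps(w+2y)$. Since
$$(w,\lambda u)=\lambda(w+2\theta y_0,u)+\lambda\theta(w-2y_0,0),$$
we have
\begin{align*}
n(w,\lambda u)&\le\lambda(1+\eps)\big(\|w+2\theta y_0\|+\theta\|w-2y_0\|\big)\\
&\le\lambda(1+\eps)\big((1-\theta)\|w\|+2\theta\, n(w,y_0)\big)\\
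&\le(1+\eps)(1+2\theta\eps)\|w\|\ \le\ \big(1+(1+4\theta)\eps\big)\|w\|.
\end{align*}
As $n(w,0)=\|w\|$, convexity gives $\lambda u/(1+4\theta)\in E_\eps(w)$. To conclude, use $(1+\theta)(1+4\theta)\le3/2$ and $E_\eps(w/2+y)=\frac12E_\eps(w+2y)$.
\end{proof}

Let $\delta\in(0,1]$ and $S\ge(32/\delta)^{2d}$. A pair $(x,y)$ of cities of $\Lambda_\ell$ is \emph{small} if its size $\sigma$ is at most $S$, and \emph{large} otherwise. For a large pair, put $\theta=\sigma^{-1/(2d)}<\delta/32$ and call
$$\frac{x+y}2+\theta E_\eps(y-x)$$
its \emph{relay region}. This region has volume $\sqrt\sigma$, and by \eqref{balls} it contains neither $x$ nor $y$. A large pair is \emph{lonely} if its relay region contains no city of $\Lambda_\ell$.

\begin{lemma}\label{relay}
Suppose that a network contains the segment $[x,y]$ for each lonely pair $(x,y)$, and gives stretch at most $1+(1-\delta)\eps$ to each small pair. Then it gives stretch at most $1+\eps$ to every pair of cities of $\Lambda_\ell$.
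\end{lemma}

\begin{proof}
If $(x,y)$ is large and not lonely, split it at a city $p$ of its relay region. By convexity,
$$\|p-x\|+\|y-p\|\le(1+\theta\eps)\|y-x\|.$$
By Lemma~\ref{overlap}, the two new pairs have size at most $(3/4)^d\sigma$. Repeat until only small or lonely pairs remain. Along any branch of this recursion, $\theta$ is multiplied by at least $2/\sqrt3$ at each splitting and stays below $\delta/32$, so the sum of its values is at most $\delta/4$. The stretch of $(x,y)$ is thus at most $e^{\delta\eps/4}(1+(1-\delta)\eps)\le1+\eps$.
\end{proof}

For a Borel set $A\subset\R^q$, define
$$I_\eps(A)=\int_A\varphi(s)\,m_\eps(s)^{-2\beta}\,ds,\qquad\text{and let}\qquad\chi(S)=\int_S^\infty\sigma^{1/d}e^{-\sqrt\sigma}\,d\sigma.$$

\begin{lemma}\label{direct}
The mean total length of the small pairs with slope in $A$ is at most $\ell^dS^{2\beta}I_\eps(A)$. The mean total length of the lonely pairs is at most $\ell^d(\chi(S)I_\eps(\R^q)+o(1))$ as $\ell\to\infty$.
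\end{lemma}

\begin{proof}
For $g\ge0$, the substitution $\sigma=h^dm_\eps(s)$ gives
\begin{equation}\label{subst}
\int_A\int_0^\infty h\varphi(s)\,g(h^dm_\eps(s))\,h^q\,dh\,ds=\frac{I_\eps(A)}d\int_0^\infty\sigma^{1/d}g(\sigma)\,d\sigma.
\end{equation}
With \eqref{mecke}, this proves the first claim.

Now consider a large pair $(x,x+w)$ in $\Lambda_\ell$. If its relay region lies in $\Lambda_\ell$, the pair is lonely with probability $e^{-\sqrt\sigma}$. For fixed $w$, this is the case for a proportion $1-o(1)$ of the positions $x$. In all cases, by \eqref{balls}, the relay region contains a cube of side $c\theta\eps\|w\|\le\ell$ centred in $\Lambda_\ell$, and at least a fraction $2^{-d}$ of this cube lies in $\Lambda_\ell$. Also $\theta\ge c\|w\|^{-1/2}$, by \eqref{balls} again. So the probability of being lonely is at most $\exp(-c_\eps\|w\|^{d/2})$. The second claim follows from \eqref{mecke}, dominated convergence and \eqref{subst}.
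\end{proof}

To control $I_\eps$ for an arbitrary norm, we need uniform integrability. The next lemma is close to the volume-sensitive count of Macbeath regions of Arya, Arya, da Fonseca and Mount~\cite{AAFM}, which also rests on polarity. We give a direct proof.

\begin{lemma}\label{square}
$\displaystyle\int_{1\le\|w\|\le2}|E_\eps(w)|^{-2}\,dw\le C\eps^{-q}.$
\end{lemma}

\begin{proof}
For $\xi\in\R^d$, let $\mathcal C(\xi)=\{x:\|x\|-\xi\cdot x\le4\eps\}$. Let $\Sigma=\{\xi:1-4\eps\le\|\xi\|_*<1\}$, so that $|\Sigma|\le C\eps$. We claim that, for $1\le\|w\|\le2$,
\begin{equation}\label{fibre}
\int_\Sigma\frac{\mathbf 1_{\{w\in\mathcal C(\xi)\}}}{|\mathcal C(\xi)|}\,d\xi\ \ge\ c\,\eps^d\,|E_\eps(w)|^{-2}.
\end{equation}
The lemma follows, because the integral of the left-hand side over $w\in\R^d$ is $|\Sigma|$.

Choose $\xi_0$ with $\|\xi_0\|_*=1$ and $\xi_0\cdot w=\|w\|$. The function
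$$\psi(y)=\|w+y\|-\xi_0\cdot(w+y)$$
is convex and nonnegative, and $\psi(0)=0$. Put
$$D=2E_\eps(w)=\{y:\psi(y)+\psi(-y)\le2\eps\|w\|\},\qquad V=\{y:\psi(y)\le\eps\}.$$
Then $V\cap(-V)\subset D\subset4V$. Taking polars, we get $V^\circ\subset4D^\circ$ and
$$D^\circ\subset\operatorname{conv}(V^\circ\cup-V^\circ)\subset V^\circ-V^\circ.$$
By John's theorem, $\zeta_0+\mathcal E\subset V^\circ\subset\zeta_0+d\,\mathcal E$ for some $\zeta_0$ and some centred ellipsoid $\mathcal E$. Hence $D^\circ\subset2d\,\mathcal E$, and $\zeta_0+(2d)^{-1}D^\circ\subset V^\circ$.

By convexity, $\psi(y)\ge\eps(\zeta'\cdot y-1)$ for all $y$ and all $\zeta'\in V^\circ$. Let $\zeta\in\zeta_0+(4d)^{-1}D^\circ$ and $\xi=\xi_0+\eps\zeta$. Optimizing over $\zeta'\in\zeta+(4d)^{-1}D^\circ$, we obtain
$$\|w+y\|-\xi\cdot(w+y)=\psi(y)-\eps\,\zeta\cdot y-\eps\,\zeta\cdot w\ \ge\ \eps\Big(\frac{\|y\|_D}{4d}-1-\zeta\cdot w\Big),$$
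where $\|\cdot\|_D$ is the gauge of $D$. Since $w\in D$ and $\zeta\in4D^\circ$, we have $|\zeta\cdot w|\le4$. The equality at $y=0$ and the inequality then give
$$w\in\mathcal C(\xi)\subset w+36d\,D.$$
The first relation implies $\|\xi\|_*\ge1-4\eps$. The second shows that $\mathcal C(\xi)$ contains no ray, so $\|\xi\|_*<1$. Thus $\xi\in\Sigma$ and $|\mathcal C(\xi)|\le C|D|$. These vectors $\xi$ fill a volume $(\eps/4d)^d|D^\circ|$, and $|D^\circ|\ge c/|D|$ by John's theorem. This proves \eqref{fibre}.
\end{proof}

\begin{lemma}\label{Ibound}
For every Borel set $A\subset\R^q$, $\displaystyle\ \limsup_{\eps\to0}\eps^\alpha I_\eps(A)\le C\int_A\omega$. Moreover, if $G$ is regular and $\eps$ is small enough, then $m_\eps\ge c_G\,\eps^{q/2}$ on $G$.
\end{lemma}

\begin{proof}
The body $2E_\eps((1,s))$ contains $\pm(1,s)$ and $\{0\}\times U_\eps(s)$, where
$$U_\eps(s)=\{u:\varphi(s+u)+\varphi(s-u)\le2(1+\eps)\varphi(s)\}.$$
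It contains their convex hull, so
\begin{equation}\label{mU}
m_\eps(s)\ge c\,|U_\eps(s)|.
\end{equation}
For $s\in G$ and small $\eps$, the set $U_\eps(s)$ contains a ball of radius $c_G\sqrt\eps$. This gives the second claim.

If \eqref{taylor} holds at $s$ and $r$ is fixed, then $U_\eps(s)$ contains $\sqrt\eps\,\{u:|u|\le r,\ u\cdot H(s)u\le\varphi(s)\}$ for small $\eps$. Letting $\eps\to0$ and then $r\to\infty$, we get
\begin{equation}\label{pointwise}
\limsup_{\eps\to0}\ \eps^\alpha\varphi(s)\,m_\eps(s)^{-2\beta}\le C\omega(s),
\end{equation}
also when $\det H(s)=0$.

Consider the finite measure $d\mu=\varphi^{-d}ds$ and the functions $\rho_\eps=\eps^{q/2}\varphi^d/m_\eps$. Then $\eps^\alpha I_\eps(A)=\int_A\rho_\eps^{2\beta}\,d\mu$. In the variables $w=h(1,s)$, Lemma~\ref{square} gives $\int\rho_\eps^2\,d\mu\le C$. As $2\beta<2$, the functions $\rho_\eps^{2\beta}$ are uniformly integrable. The reverse Fatou inequality therefore applies, and \eqref{pointwise} gives the first claim.
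\end{proof}

\begin{coro}\label{crude}
In both models, $\Psi^+(\eps)\le CI_\eps(\R^q)$, and $\limsup_{\eps\to0}\eps^\alpha\Psi^+(\eps)\le C\Omega$.
\end{coro}

\begin{proof}
Take $\delta=1$ and $S=32^{2d}$, join each small or lonely pair by a segment, and apply Lemmas~\ref{relay}, \ref{direct} and~\ref{Ibound}.
\end{proof}

\section{Existence of the limit constant and comparison lemmas}

We now introduce a model that involves neither the norm nor $\eps$. A segment costs its duration, and the constraint on the stretch becomes a quadratic constraint on the slopes.

\begin{defi}
Let $(x,y)$ have duration $h$ and slope $u$. A polygonal line from $x$ to $y$ is \emph{$K$-admissible} if the first coordinate increases strictly along it, and if the durations $h_i$ and slopes $u_i$ of its steps satisfy
$$\max_i|u_i-u|\le K\qquad\text{and}\qquad\sum_ih_i|u_i-u|^2\le2h.$$
\end{defi}

Let $R,K>0$, and let $\Lambda\subset\R^d$ and $W\subset\R^q$ be bounded Borel sets. A \emph{demand} is a pair $(x,y)$ of cities with $x\in\Lambda$, duration at most $R$ and slope in $W$. Let $F_{R,K}(\Lambda,W)$ be the infimum of the total durations of the networks that contain a $K$-admissible route for each demand. In the graph model, the endpoints of the segments must belong to $\Pi$.

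The segment $[x,y]$ is always admissible. So $F_{R,K}(\Lambda,W)$ is at most the total duration of the demands, whose mean is $|\Lambda||W|R^{d+1}/(d+1)$ by \eqref{mecke}. With infima over tiles, we set
$$f_{R,K}(W)=\inf_\Lambda\frac{\E F_{R,K}(\Lambda,W)}{|\Lambda|},\qquad
\gamma_R=\inf_{K>0}\ \inf_W\frac{f_{R,K}(W)}{|W|},\qquad
\gamma=\sup_{R>0}\gamma_R.$$
The number $\gamma\in[0,\infty]$ depends only on $d$ and on the model.

\begin{lemma}\label{double}
The functions $\Lambda\mapsto\E F_{R,K}(\Lambda,W)$ and $W\mapsto f_{R,K}(W)$ both satisfy the assumptions of Lemma~\ref{fekete}.
\end{lemma}

\begin{proof}
The union of two networks serves the demands of both. So $F_{R,K}$ is subadditive in each argument, and it is clearly nondecreasing. The first function is translation invariant because $\Pi$ is stationary. By Lemma~\ref{fekete},
$$f_{R,K}(W)=\lim_{\ell\to\infty}\ell^{-d}\,\E F_{R,K}(\Lambda_\ell,W),$$
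so $f_{R,K}$ is nondecreasing and subadditive. Finally, the shear $(t,z)\mapsto(t,z+tv)$ preserves the law of $\Pi$, durations, admissibility, volumes and the family of tiles, and it adds $v$ to all slopes. Hence $f_{R,K}(W+v)=f_{R,K}(W)$.
\end{proof}

To compare the two problems, let $G$ be regular, $s\in G$ and $\tau\in[1/2,2]$. Put
$$b=\sqrt{\tau\eps},\qquad B=\big(\varphi(s)H(s)^{-1}\big)^{1/2},\qquad a=(b^q\det B)^{-1/d},$$
and define the linear map
$$T(t,z)=a\,(t,\ ts+bBz).$$
It has determinant one, so $T^{-1}\Pi$ has the law of $\Pi$. It multiplies durations by $a$, and sends the slope $u$ to $s+bBu$. If a set of slopes $W$ is sent to $Q$, then $|W|=a^d|Q|$, whence
\begin{equation}\label{jacobian}
a\,\varphi(s)\,|W|=(\tau\eps)^{-\alpha}\,\omega(s)\,|Q|.
\end{equation}
Consider the norm $N(p)=\|Tp\|/(a\varphi(s))$. By \eqref{taylor},
\begin{equation}\label{parabola}
N(1,u)=1+\lambda\cdot u+b^2\big(\tfrac12|u|^2+o(1)\big),
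\end{equation}
where the vector $\lambda=O(b)$ does not depend on $u$. Here and in the next two lemmas, the errors refer to $\eps\to0$. They are uniform for $s\in G$ and for $u$ in a bounded set.

\begin{lemma}\label{forward}
Fix $U,K>0$. If $(x,y)$ has slope $u$ with $|u|\le U$, then any $K$-admissible line from $x$ to $y$ has $N$-length at most $\big(1+(\tau+o(1))\eps\big)N(y-x)$.
\end{lemma}

\begin{proof}
We have $\sum h_i=h$ and $\sum h_iu_i=hu$. By \eqref{parabola},
$$\sum_ih_iN(1,u_i)-hN(1,u)=b^2\Big(\frac12\sum_ih_i|u_i-u|^2+o(1)\,h\Big)\le(1+o(1))\,b^2h,$$
while $N(y-x)=(1+o(1))h$.
\end{proof}

The converse is harder, since a short route may contain steep or backward steps. That a short route is mostly almost parallel to its chord is the idea behind the lower bounds of~\cite{BT}. Here we must also remove the other steps while leaving most of the route in place, so that different routes still share their roads.

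For a slope $u$, write $|(t,z)|_u=|t|+|z-tu|$.

\begin{lemma}\label{backward}
Let $\tau\in(1,2]$. There is $K_0(\tau)$ such that, for any $K\ge K_0$ and $U>0$, the following holds for all small $\eps$ and all $s\in G$. Let $(x,y)$ have duration $h$ and slope $u$, with $|u|\le U$. Let $P$ be a polygonal line from $x$ to $y$ of $N$-length at most $(1+\eps)N(y-x)$. Call a step of $P$ \emph{tame} if it increases the first coordinate and its slope is within $K$ of $u$. Then:
\begin{enumerate}
\item[(i)] there is a $(K+1)$-admissible line from $x$ to $y$ made of subsegments of tame steps of $P$, and of other segments of total duration at most $14h/\sqrt K$;
\item[(ii)] either $P$ is $K$-admissible, or it has two distinct vertices $p,p'$ such that $|p-x|_u\le5h$, $|p'-x|_u\le5h$ and $|p-p'|_u\le8h/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $K_0\ge14^2$ such that
\begin{equation}\label{Kzero}
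\sqrt{2/\tau}+\big(14/\sqrt{K_0}\big)^{1/2}<\sqrt2.
\end{equation}

\step1 We first measure the length wasted by each step. Let $\xi$ be a linear form with $\xi\le N$ and $\xi(1,u)=N(1,u)$, and put
$$e(t,z)=b^{-2}(N-\xi)(t,z+tu).$$
This function is nonnegative, convex and positively homogeneous, and $e(1,0)=0$. By \eqref{parabola}, on $\{|v|\le K\}$ the function $e(1,v)$ is the sum of $|v|^2/2$, a linear term and an error $o(1)$. As $e\ge0$, the linear term is itself $o(1)$. Thus
\begin{equation}\label{etame}
e(1,v)=\tfrac12|v|^2+o(1)\qquad\text{for }|v|\le K.
\end{equation}

Write the increments of $P$ as $(t_i,z_i+t_iu)$. The $i$-th step is tame if $t_i>0$ and $|z_i|\le Kt_i$; we call it \emph{wild} otherwise. We claim that for a wild step
\begin{equation}\label{ewild}
e(t,z)\ge\tfrac14K\max(|t|,|z|).
\end{equation}
By convexity and \eqref{etame}, $e(1,v)\ge K|v|/4$ for $|v|\ge K$. This proves \eqref{ewild} for $t>0$, and by continuity for $t=0$. If $t<0$, then
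$$e(t,z)\ge e(0,z)-e(-t,0)=e(0,z)\ge K|z|/4,$$
which suffices when $|z|\ge|t|$. When $t<0$ and $|z|<|t|$, \eqref{parabola} and \eqref{etame} give $-\xi(t,z+tu)=(1+o(1))|t|$. Hence $e(t,z)\ge|t|/(2b^2)\ge K|t|/4$ for small $\eps$. This proves the claim.

The assumption on $P$ says that
$$\sum_ie(t_i,z_i)\le\eps b^{-2}N(y-x)=(1/\tau+o(1))\,h.$$
For small $\eps$ this is at most $h$, and \eqref{ewild} gives
\begin{equation}\label{sumwild}
\sum_{\rm wild}(|t_i|+|z_i|)\le\frac{8h}K,\qquad\text{hence}\qquad\sum_{\rm tame}t_i\le h+\frac{8h}K\le2h.
\end{equation}
By \eqref{etame}, it follows that
\begin{equation}\label{sumtame}
\sum_{\rm tame}\frac{|z_i|^2}{t_i}\le(2/\tau+o(1))\,h\le2h.
\end{equation}

\step2 We prove (ii). If no step is wild, $P$ is $K$-admissible by \eqref{sumtame}. Otherwise, let $p,p'$ be the endpoints of a wild step. Then $|p-p'|_u\le8h/K$ by \eqref{sumwild}. The Cauchy--Schwarz inequality gives $\sum_{\rm tame}|z_i|\le2h$, so $\sum_i(|t_i|+|z_i|)\le5h$. This bounds $|p-x|_u$ and $|p'-x|_u$.

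\step3 We prove (i). After a translation and a shear, $P$ goes from $(0,0)$ to $(h,0)$ with increments $(t_i,z_i)$. Keep the nondegenerate parts of tame steps along which the first coordinate lies in $[0,h]$ and equals its running maximum. These \emph{kept pieces} project onto subintervals of $[0,h]$ with disjoint interiors, and $P$ visits them from left to right. Call \emph{gaps} the portions of $P$ before, between and after them. The $j$-th gap has a total increment $(d_j,y_j)$ with $d_j\ge0$, and its endpoints project onto the ends of a closed interval $J_j\subset[0,h]$ of length $d_j$. We ignore the gaps with zero increment.

Almost every level in $\bigcup_jJ_j$ is first reached on a wild step, so $\sum d_j\le\sum_{\rm wild}|t_i|\le8h/K$. The kept pieces have total duration $h-\sum d_j$. By \eqref{sumwild}, the discarded parts of tame steps thus have total duration at most $16h/K$. By \eqref{sumtame} and Cauchy--Schwarz, their total variation in $z$ is at most $6h/\sqrt K$. Therefore
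$$\sum_j(d_j+|y_j|)\le\frac{8h}K+\frac{6h}{\sqrt K}\le\frac{14h}{\sqrt K}\le h.$$

Enlarge each $J_j$ to a closed subinterval of $[0,h]$ of length $d_j+|y_j|$. As long as two of the intervals meet, replace them by one closed subinterval of $[0,h]$ that contains both and whose length is the sum of their lengths. We end with disjoint intervals $I$ such that each $J_j$ lies in one of them, and
$$\sum_I|I|\le\frac{14h}{\sqrt K},\qquad\sum_{j:\,J_j\subset I}|y_j|\le|I|.$$

Let $v(t)$ be the slope of the kept piece above $t$, with $v=0$ on the $J_j$. Let $\tilde v=v$ outside the intervals $I$, and on each $I$ let $\tilde v$ be the constant
$$\frac1{|I|}\Big(\int_Iv+\sum_{j:\,J_j\subset I}y_j\Big).$$
The graph of $t\mapsto\int_0^t\tilde v$ is a polygonal line from $(0,0)$ to $(h,0)$. Outside the intervals $I$, it coincides with the kept pieces. We have $|\tilde v|\le K+1$. By the inequalities of Jensen and Minkowski, then \eqref{sumtame} and \eqref{Kzero},
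$$\|\tilde v\|_{L^2}\le\|v\|_{L^2}+\Big(\sum_I|I|\Big)^{1/2}\le\sqrt{2h}$$
for small $\eps$. So this line is $(K+1)$-admissible.
\end{proof}

\section{Positivity of $\gamma$}

The definition of $\gamma$ involves several infima, so we must check that sharing roads cannot make the cost vanish.

\begin{theorem}\label{positive}
In both models, $\gamma>0$.
\end{theorem}

\begin{proof}
Take $R=1$ and any $K$, and choose an admissible route for each demand. Consider a demand $(x,y)$ of duration $h$ and slope $u$. By Cauchy--Schwarz, the $z$-coordinate of its route stays within $2$ of that of $[x,y]$. Call \emph{core} the set of steps of this route whose slope is within $2$ of $u$. By Markov's inequality, the core has duration at least $h/2$.

Suppose that the core shares a segment with the core of a demand $(x',y')$ of slope $u'$. Then $|u-u'|\le4$. Comparing the two routes at a common point, we see that $x'-x$ and $y'-x$ both lie in
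$$Z_u=\{(t,z):\ |t|\le2,\ |z-tu|\le12\}.$$
Say that $(x,y)$ is \emph{isolated} if $x+Z_u$ contains no city other than $x$ and $y$. Distinct isolated demands then have no core segment in common. As $|Z_u|=|Z_0|$, formula \eqref{mecke} gives
$$\E F_{1,K}(\Lambda,W)\ge|\Lambda||W|\,e^{-|Z_0|}\int_0^1\frac h2\,h^q\,dh.$$
Hence $\gamma\ge\gamma_1\ge e^{-|Z_0|}/(2d+2)$.
\end{proof}

\section{The asymptotic length theorem}

\begin{theorem}[asymptotic length]\label{main}
Let $d\ge2$, and consider either the Steiner model or the graph model. Then $0<\gamma<\infty$, and for every norm on $\R^d$,
$$\lim_{\eps\to0}\eps^{\frac{d^2-1}{2d}}\,\Psi^-(\eps)=\lim_{\eps\to0}\eps^{\frac{d^2-1}{2d}}\,\Psi^+(\eps)=\gamma\,\Omega.$$
\end{theorem}

\noindent\textbf{Remark.} Write $\gamma_d^{\rm St}\le\gamma_d^{\rm gr}$ for the constants of the two models. When $\Omega>0$, forbidding junctions multiplies the optimal length by a factor that tends to $\gamma_d^{\rm gr}/\gamma_d^{\rm St}$, whatever the norm. We do not know whether this ratio is strictly larger than $1$.

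In the Euclidean plane, \eqref{sphere} gives $\Omega=\pi$. This answers the average-case question of~\cite{AL} in a sharp form.

\begin{coro}
The function of Aldous and Lando satisfies
$$\Psi^{\rm ave}(1+\eps)\sim\pi\,\gamma_2^{\rm St}\,\eps^{-3/4}\qquad\text{as }\eps\to0.$$
\end{coro}

\begin{proof}[Proof of Theorem~\ref{main}]
Both bounds use the following construction, with parameters $G,\tau,R,K,M$ that are fixed before $\eps$ tends to $0$. Cut the space $\R^q$ of slopes into half-open cubes of side $M\sqrt\eps$, and keep the cubes $Q$ that meet the regular set $G$. For each of them choose $s_Q\in Q\cap G$, and let $a_Q,B_Q,T_Q$ be the objects attached to $s_Q$ and $\tau$ in Section~3. The set
$$W_Q=(bB_Q)^{-1}(Q-s_Q)$$
is a translate of $(\sqrt\tau B_Q)^{-1}[0,M)^q$. It lies in a ball $\{|u|\le U\}$, with $U$ independent of $\eps$ and $Q$. We write $F^Q$ for the functional $F$ computed from the Poisson process $T_Q^{-1}\Pi$.

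For fixed $\eps$, there are finitely many cubes $Q$. The admissible routes of demands with slope in $W_Q$ have bounded duration and bounded slopes. So we can choose $\ell_0$, independent of $\ell$, larger than the diameters of their images under $T_Q$. We set $\Lambda'=[\ell_0,\ell-\ell_0)^d$.

\step1 We prove that $\liminf_{\eps\to0}\eps^\alpha\Psi^-(\eps)\ge\gamma_R\,\Omega$ for every $R$.

Fix $G$, $\tau\in(1,2]$ and $K\ge K_0(\tau)$. Let $K'$ be larger than $\sqrt\tau K$ times the supremum over $G$ of the operator norm of $B$, and let $M>2K'$. Let $Q'$ be the half-open cube of side $(M-2K')\sqrt\eps$ concentric with $Q$, and let $W'_Q\subset W_Q$ be the corresponding tile.

Take any network with stretch $1+\eps$ on the cities of $\Lambda_\ell$. Let $D_Q$ be the total duration of the images under $T_Q^{-1}$ of its segments with slope in $Q$. The cubes are disjoint, so by \eqref{parabola} the length of the network is at least
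\begin{equation}\label{split}
(1-o(1))\sum_Qa_Q\,\varphi(s_Q)\,D_Q.
\end{equation}

Consider the demands of $T_Q^{-1}\Pi$ associated with $R$, $T_Q^{-1}\Lambda'$ and $W'_Q$. Each of them comes from two cities of $\Lambda_\ell$, so the network provides a line $P$ as in Lemma~\ref{backward}. By the choice of $K'$, the tame steps of $P$ are among the segments counted in $D_Q$. We claim that
\begin{equation}\label{repair}
F^Q_{R,K+1}(T_Q^{-1}\Lambda',W'_Q)\le D_Q+X_Q,\qquad\E X_Q\le\eta_R(K)\,|\Lambda'||W'_Q|,
\end{equation}
where $X_Q$ does not depend on the network, and where $\eta_R(K)$ depends only on $d,R,K$ and tends to $0$ as $K\to\infty$.

In the Steiner model, apply Lemma~\ref{backward}(i) to each demand. Subdivide the segments counted in $D_Q$ where needed, and add the new segments. We can take for $X_Q$ the total duration of the demands multiplied by $14/\sqrt K$, and $\eta_R(K)=14R^{d+1}/\sqrt K$.

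In the graph model, call a demand $(x,y)$ of slope $u$ \emph{crowded} if there are two distinct points $p,p'$ of $T_Q^{-1}\Pi$ with $|p-x|_u\le5R$, $|p'-x|_u\le5R$ and $|p-p'|_u\le8R/K$. If the demand is not crowded, its line $P$ is admissible by Lemma~\ref{backward}(ii), and all the steps of $P$ are tame. If it is crowded, we add the segment $[x,y]$. Let $X_Q$ be the total duration of the crowded demands. By \eqref{mecke} and shear invariance, \eqref{repair} holds with
$$\eta_R(K)=\int_0^Rh^d\,\pi_K(h)\,dh,$$
where $\pi_K(h)$ is the probability that the demand $((0,0),(h,0))$ is crowded once its endpoints are added to $\Pi$. As $\Pi$ is locally finite, $\pi_K(h)\to0$ for each $h>0$, and thus $\eta_R(K)\to0$.

Now combine \eqref{split} and \eqref{repair}, take the infimum over networks, and then take expectations. The sets $T_Q^{-1}\Lambda'$ and $W'_Q$ are tiles, so the left-hand side of the first inequality in \eqref{repair} has mean at least $\gamma_R|\Lambda'||W'_Q|$. Letting $\ell\to\infty$ and using \eqref{jacobian}, we get
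$$\eps^\alpha\Psi^-(\eps)\ge(1-o(1))\,\tau^{-\alpha}\Big(1-\frac{2K'}M\Big)^q\big(\gamma_R-\eta_R(K)\big)\sum_Q\omega(s_Q)|Q|.$$
By Lemma~\ref{regular}, the sum tends to $\int_G\omega$ as $\eps\to0$. We then let, in this order, $M\to\infty$, $K\to\infty$, $\tau\to1$ and $\int_G\omega\to\Omega$.

\step2 For the Euclidean norm, $0<\Omega<\infty$. Step~1 and Corollary~\ref{crude} then bound $\gamma_R$ uniformly in $R$. Hence $\gamma<\infty$, while $\gamma>0$ by Theorem~\ref{positive}. For an arbitrary norm, Step~1 now gives $\liminf_{\eps\to0}\eps^\alpha\Psi^-(\eps)\ge\gamma\,\Omega$.

\step3 We prove that $\limsup_{\eps\to0}\eps^\alpha\Psi^+(\eps)\le\gamma\,\Omega$.

Fix $\delta\in(0,1/4)$, $\tau=1-2\delta$, $S\ge(32/\delta)^{2d}$ and a regular set $G$. By Lemma~\ref{Ibound}, the duration $h$ of a small pair with slope in $G$ satisfies $h^d\le C_GS\eps^{-q/2}$. On the other hand, $a^d\ge c_G\,\eps^{-q/2}$ at every point of $G$. So there is $R$, depending only on $G$ and $S$, such that $h/a_Q\le R$ for all these pairs and all $Q$.

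Since $\gamma_R\le\gamma$, we can choose $K$ and a tile $W_0$ with $f_{R,K}(W_0)\le(\gamma+\delta)|W_0|$. The matrices $B_Q$ and their inverses are bounded in terms of $G$. So Lemma~\ref{double} and \eqref{cover} allow us to choose $M$ such that, for all $\eps$ and $Q$,
\begin{equation}\label{window}
f_{R,K}(W_Q)\le(1+\delta)(\gamma+\delta)|W_Q|.
\end{equation}

We build a network from four parts:
\begin{enumerate}
\item[(a)] for each $Q$, the image under $T_Q$ of a network whose duration is arbitrarily close to $F^Q_{R,K}(T_Q^{-1}\Lambda',W_Q)$, with all unused segments removed;
\item[(b)] a segment for each small pair with slope in $G$ and first point outside $\Lambda'$;
\item[(c)] a segment for each small pair with slope outside $G$;
\item[(d)] a segment for each lonely pair.
\end{enumerate}
By the choice of $\ell_0$, this network lies in $\Lambda_\ell$. In the graph model, its vertices are thus cities of $\Lambda_\ell$. Each small pair not covered by (b) or (c) is a demand in (a). By Lemma~\ref{forward}, its stretch is at most $1+(1-\delta)\eps$ when $\eps$ is small. By Lemma~\ref{relay}, the network has stretch at most $1+\eps$.

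We now bound $\E L_\ell(\eps)/\ell^d$ as $\ell\to\infty$. By \eqref{parabola}, Lemmas~\ref{fekete} and~\ref{double}, then \eqref{window} and \eqref{jacobian}, part (a) contributes at most
$$(1+o(1))\sum_Qa_Q\,\varphi(s_Q)\,f_{R,K}(W_Q)\le(1+o(1))\,\frac{(1+\delta)(\gamma+\delta)}{(\tau\eps)^\alpha}\sum_Q\omega(s_Q)|Q|.$$
Part (b) has mean length $O(\ell^{d-1})$ for fixed $\eps$, so it contributes nothing. Parts (c) and (d) are bounded by Lemma~\ref{direct}. With Lemmas~\ref{regular} and~\ref{Ibound}, we obtain
$$\limsup_{\eps\to0}\eps^\alpha\Psi^+(\eps)\le\frac{(1+\delta)(\gamma+\delta)}{(1-2\delta)^\alpha}\,\Omega+CS^{2\beta}\int_{G^c}\omega+C\chi(S)\,\Omega.$$
It remains to let, in this order, $\int_{G^c}\omega\to0$, $S\to\infty$ and $\delta\to0$.
\end{proof}

\section{Properties of the limit}

Formula \eqref{sphere} says that $2\Omega$ is the $L_p$ affine surface area of $\ball^\circ$, in the sense of Lutwak~\cite{Lutwak} and Hug~\cite{Hug}, for $p=d(d-1)/(d+1)$. By the duality formula of~\cite{Hug}, it is also the $L_p$ affine surface area of $\ball$ for $p=d(d+1)/(d-1)$. Lutwak's affine isoperimetric inequality therefore becomes a statement about networks. We recall its short proof. Let $v_d$ be the volume of the Euclidean unit ball.

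\begin{theorem}
In both models and for every norm,
$$\lim_{\eps\to0}\eps^\alpha\Psi^\pm(\eps)\le\gamma\,\frac{d\,v_d}2\left(\frac{v_d}{|\ball|}\right)^{1/d},$$
with equality if and only if $\ball$ is an ellipsoid.
\end{theorem}

\begin{proof}
The integrand in \eqref{sphere} is $(\|v\|\kappa(v))^\beta(\|v\|^{-d})^{1-\beta}$, and $\int\|v\|^{-d}dv=d|\ball|$. H\"older's inequality and \eqref{polarvol} give
$$2\Omega\le d\,|\ball^\circ|^\beta|\ball|^{1-\beta}.$$
The Blaschke--Santal\'o inequality states that $|\ball||\ball^\circ|\le v_d^2$, with equality exactly for ellipsoids. Hence $2\Omega\le d\,v_d^{2\beta}|\ball|^{1-2\beta}$, and equality forces $\ball$ to be an ellipsoid. Conversely, for an ellipsoid, \eqref{polarvol} is an equality and $\|v\|^{d+1}\kappa(v)$ is constant, so equality holds throughout. We conclude with Theorem~\ref{main}.
\end{proof}

\section{Examples}

\subsection{The $\ell^p$ norms}
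Let $1<p<\infty$ and $\varphi(s)=(1+\sum_i|s_i|^p)^{1/p}$. The Hessian is a rank one perturbation of a diagonal matrix, and we find
$$\frac{\det H(s)}{\varphi(s)^q}=(p-1)^q\,\varphi(s)^{-pd}\prod_{i=1}^q|s_i|^{p-2}.$$
So $\Omega$ is a Dirichlet integral, and Theorem~\ref{main} gives
$$\Psi^\pm(\eps)\sim\gamma\left(\frac2p\right)^{d-1}\frac{\Gamma(\nu)^d}{\Gamma(d\nu)}\left(\frac{p-1}\eps\right)^{\alpha},\qquad\text{where }\nu=\frac{d+1}{2d}-\frac1{pd}.$$
For $p=2$ we recover $\Omega=\pi^{d/2}/\Gamma(d/2)$, half the area of the unit sphere. Although $\gamma$ is unknown, the limiting ratio of the optimal lengths for two values of $p$ is explicit, and it is the same in both models.

\subsection{Polyhedral norms}
If $\ball$ is a polytope, then $H=0$ almost everywhere, so $\Psi^\pm(\eps)=o(\eps^{-\alpha})$.

The exponent itself can drop. For the $\ell^\infty$ norm in the plane, $\varphi(s)=\max(1,|s|)$, and \eqref{mU} gives $m_\eps(s)\ge c(1-|s|+\eps)$ for $|s|\le1$. Hence $I_\eps([-1,1])\le C\eps^{-1/2}$. By \eqref{subst} and the symmetry between the two coordinates, $I_\eps(\R)=2I_\eps([-1,1])$. Corollary~\ref{crude} then gives $\Psi^+(\eps)\le C\eps^{-1/2}$, whereas the order is $\eps^{-3/4}$ for every planar norm with $\Omega>0$.

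\end{document}
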